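\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\Large\bf Extended electronic states in a 1-d lattice whose disorder is uncorrelated to any prescribed order}\\
\vskip 1cm
{\bf Abstract}
\end{center}

We construct a disordered 1-d lattice whose site energies have, up to any prescribed order, {\em exactly} the correlation functions of the Anderson model, and which nevertheless supports a band of extended states. The disorder may be arbitrarily weak or strong, and the band may be centred anywhere inside the Anderson spectrum. Throughout the band the transfer matrices of every sample are bounded, and the spectrum is purely absolutely continuous. Unlike the random signs studied by Sil, Karmakar and Moitra, this disorder cannot be gauged away. It follows that no finite number of correlation functions can establish localisation in one dimension.

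\newpage
\sloppy
In the model introduced by Anderson \cite{And} the site energies are independent random variables, and on a chain every state is then localised \cite{CKM}. Sil, Karmakar and Moitra \cite{SKM} showed that randomness alone does not force this conclusion: a chain with hopping integrals $\pm t$ has only extended states, however the signs are correlated. Their disorder, however, disappears when the signs of the orbitals are redefined. One may therefore ask how closely a chain with extended states can resemble the Anderson model itself. In this letter we show that the two can have identical correlation functions up to any finite order.

Several other ways of escaping localisation are known. Random dimers are transparent at isolated energies \cite{DWP}. Whole bands of extended states occur when side-coupled units have commuting transfer matrices \cite{PMC}, or when a ladder separates into independent channels \cite{SMC,RCR}. For an ordinary chain, the usual proposal is to make the power spectrum of the site energies vanish on an interval \cite{IK}. This suppresses backscattering to low orders of perturbation theory \cite{Tes,Van}. On the rigorous side, Kotani proved that an ergodic potential with absolutely continuous spectrum is determined by its values on a half-line \cite{Kot}. Avila \cite{Av}, and Volberg and Yuditskii \cite{VY}, showed that it need not be almost periodic, and Avila gave weakly mixing examples. These constructions do not prescribe the correlations. We know of no earlier ergodic chain with absolutely continuous spectrum in which the random site energies are even uncorrelated in pairs.

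Our hamiltonian is
\begin{equation}
H=\sum_i\varepsilon_i|i\rangle\langle i|+\sum_i\big(|i\rangle\langle i+1|+|i+1\rangle\langle i|\big).
\end{equation}
Let $\rho$ be a probability distribution with bounded, infinite support, and let $I$ be the open interval between the extreme points of that support. An {\em Anderson average} is an average over independent site energies with distribution $\rho$.

\medskip\noindent
{\bf Theorem.} {\em Let $k\ge1$, and let $E_0$ be at distance less than $2$ from $I$. There are a stationary ergodic sequence $\varepsilon_i\in I$ and an open interval $\Delta$ centred at $E_0$ with the following properties.

(a) For every $d\le k$ and all sites $i_1,\dots,i_d$, distinct or not, $\langle\varepsilon_{i_1}\cdots\varepsilon_{i_d}\rangle$ equals its Anderson average.

(b) The transfer matrices between any two sites are bounded by one constant, for all samples and all $E\in\Delta$. The spectrum of every sample contains $\Delta$ and is purely absolutely continuous there.}
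\medskip

For the box distribution, $E_0$ can be any interior point of the Anderson spectrum. By ergodicity, the averages in (a) are also spatial averages along a single typical sample. The second sentence of (b) follows from the first, since an interval on which all solutions are bounded carries purely absolutely continuous spectrum and lies in the spectrum \cite{KP,Sim}.

We first find a set of clusters of sites which have the Anderson moments but are all transparent at $E_0$. We then string them together at random and deform them slightly, so that the transparency spreads over a band while the moments stay exact. Three of our tools are borrowed. The combination of convexity with hypercontractivity was used by Austrin and H{\aa}stad to study limited independence \cite{AH}. Cancelling the growth of a matrix product by inserted rotations is an idea of Ma\~n\'e and Bochi \cite{Bo}. Our norms are of the kind familiar from cluster expansions. That limited independence can alter global behaviour is known for random walks and percolation \cite{BKR,BGP}.

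A {\em cluster} is a list $x=(x_1,\dots,x_m)\in I^m$ of consecutive site energies. Its transfer matrix is
\begin{equation}
T(x,E)=A(E-x_m)\cdots A(E-x_1),\qquad A(u)=\begin{pmatrix}u&-1\\1&0\end{pmatrix},
\end{equation}
and we put $T(x)=T(x,E_0)$. Let $Y(x)\in\mathbb R^D$ list the monomials in $x$ of degrees $1$ to $k$, each minus its Anderson average.

\medskip\noindent
{\bf Lemma.} {\em For some $m$ there are finitely many clusters $x^s$, probabilities $p_s>0$, and real analytic deformations $x^s(g,\mu)\in I^m$ of $x^s=x^s(1,0)$, defined for $g\in SL(2,\mathbb R)$ near $1$ and $\mu\in\mathbb R^D$ near $0$, such that the vectors $Y(x^s)$ span $\mathbb R^D$ and}
\begin{equation}
T(x^s(g,\mu))=g,\qquad \sum_sp_sY(x^s)=0,\qquad \sum_sp_sY'_s=1. \label{lem}
\end{equation}
{\em Here $Y'_s$ is the $D\times D$ matrix $\partial_\mu Y(x^s(1,\mu))$ at $\mu=0$.}
\medskip

To prove this we start from the identity
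\begin{equation}
A(u_3)A(u_2)A(u_1)=\begin{pmatrix}u_1u_2u_3-u_1-u_3&1-u_2u_3\\u_1u_2-1&-u_2\end{pmatrix}. \label{three}
\end{equation}
It shows that, where $x_2\ne E_0$, the entries $x_1,x_2,x_3$ are regular rational functions of $g=T(x)$ and $x'=(x_4,\dots,x_m)$. In particular,
$$M=\{x\in I^m:\ T(x)=1,\ x_2\ne E_0\}$$
is the graph of a rational map over an open set of values of $x'$.

It also follows that every rotation is the matrix $T$ of a cluster of one fixed length $\ell$. Indeed, choose $x_*\in I$ with $E_0-x_*=2\cos\phi\ne0$, where $\phi/\pi$ is rational and $0<\phi<\pi$. A suitable repetition of $x_*$ has $T=1$, and by varying its first three entries we obtain a neighbourhood of $1$. The powers of this neighbourhood increase to the connected group $SL(2,\mathbb R)$, so one of them contains all rotations.

We now claim that, for large $m$, {\em every nonconstant polynomial $f(x)$ of degree at most $k$ with zero Anderson average is positive somewhere on $M$.} Let $\rho_0$ be the Gaussian quadrature of $\rho$ with $k+1$ or $k+2$ nodes. Its nodes lie in $I$, and its moments up to order $k$ are those of $\rho$. The two rules have no common node, so we may assume that $E_0$ is not a node. Draw the $x_i$ independently from $\rho_0$, and normalise $f$ so that $\langle f^2\rangle=1$.

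The hypercontractive inequality \cite[Thm.~10.21]{OD} gives $\langle f^4\rangle\le C$, with $C$ depending only on $k$ and $\rho_0$. H\"older's inequality then gives $\langle|f|\rangle\ge C^{-1/2}$. For $c>0$ we have $\frac12\langle|f|\rangle=\langle\max(f,0)\rangle\le c+{\rm Prob}(f\ge c)^{1/2}$. Hence
\begin{equation}
{\rm Prob}(f\ge c)\ge c \label{anti}
\end{equation}
for some $c>0$ independent of $f$ and $m$.

Choose $L$ disjoint sets of sites, none containing site $2$. Each is to consist of four intervals of length $\ell$, lying near $0$, $m/3$, $2m/3$ and $m$, at distances bounded in terms of $L$ and $\ell$. Expand $f$ in products of the orthonormal polynomials of $\rho_0$. Each term involves at most $k$ sites. Thus for one of our sets, say $\Lambda$, the terms involving $\Lambda$ have total squared norm at most $k/L$.

Group these terms as $\sum_\beta\pi_\beta f_\beta$, where $\pi_\beta$ is a product of orthonormal polynomials in the sites of $\Lambda$, and $f_\beta$ depends on the other sites. Then $\sum_\beta\langle f_\beta^2\rangle\le k/L$. The number of the $\pi_\beta$, and their size on $I^\Lambda$, are bounded independently of $m$ and $L$. So the largest change in $f$ obtainable by resetting the sites of $\Lambda$ within $I$ has mean square $O(1/L)$. Fix $L$ so that this change exceeds $c/2$ with probability less than $c/3$.

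The set $\Lambda$ leaves five stretches of sites, with transfer matrices $B_0,\dots,B_4$. The outer two are bounded as $m\to\infty$. By Furstenberg's theorem \cite{Fu}, $\lambda_i=\ln\|B_i\|$ satisfies $\lambda_i/m\to\gamma_0/3$ in probability for $i=1,2,3$, with $\gamma_0>0$. We want rotations $O_i$ such that
\begin{equation}
O_4B_3O_3B_2O_2B_1O_1=B_4^{-1}B_0^{-1}. \label{close}
\end{equation}
As $O_2$ varies, $\ln\|B_2O_2B_1\|$ takes all values between $|\lambda_1-\lambda_2|$ and $\lambda_1+\lambda_2$. With probability tending to one, we can therefore make it equal to $\lambda_3$. Varying $O_3$ next gives $\ln\|B_3O_3B_2O_2B_1\|$ any value in $[0,2\lambda_3]$, including the value required by (\ref{close}). The singular value decomposition then supplies $O_1$ and $O_4$.

For large $m$ this fails with probability less than $c/3$, whichever of the $L$ sets is $\Lambda$. In view of (\ref{anti}), there is a sample with $f\ge c$ for which both this construction and the bound on the change in $f$ hold. Realising the four rotations on the four intervals of $\Lambda$, we obtain a point of $M$ with $f\ge c/2$. This proves the claim.

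By the separating hyperplane theorem, $0$ is interior to the convex hull of $Y(M)$. It is therefore interior to the hull of finitely many vectors $Y(x^s)$ with $x^s\in M$. The claim also shows that no nonconstant polynomial of degree at most $k$ is constant on $M$. Being a rational function of $x'$, such a polynomial has nonzero $x'$-gradient somewhere on $M$. After adding finitely many points to the list $x^s$, we may assume that each such polynomial has nonzero gradient at one of them.

Choose probabilities $p_s>0$ with $\sum p_sY(x^s)=0$. By the property of the gradients, the derivative of $\sum p_sY(x^s)$ with respect to all the coordinates $x'$ of all the $x^s$ is onto $\mathbb R^D$. Displace these coordinates linearly in $\mu$, using a right inverse of that derivative, and determine the first three entries from $g$ by (\ref{three}). The Lemma follows.

We next assemble the chain. Let $\eta_a$, $a\in\mathbb Z$, be independent labels with probabilities $p_s$. The $a$th cluster will be
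\begin{equation}
x^{\eta_a}(g^a,\mu^a), \label{chain}
\end{equation}
where $g^a$ and $\mu^a$ are functions of all the labels, still to be found. Let $\nu$ be a large integer, and put $n=\nu^3$ and $\sigma=(\ln\nu)/\nu$. We group the clusters into {\em blocks}, each consisting of a {\em well} of $n$ clusters followed by a {\em barrier} of $\nu$ clusters.

Differentiating the product defining $T$ gives
\begin{equation}
T(x,E_0+\delta)=T(x)\big(1-\delta JQ(x)+O(\delta^2)\big),\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}. \label{deriv}
\end{equation}
Here $Q(x)$ is the matrix of $\psi_1^2+\dots+\psi_m^2$, regarded as a quadratic form in the initial data of a solution at $E_0$. It is positive definite. Let the eigenvalues of all the $Q(x^s)$ lie in $[q',q]$ with $q'>0$, and fix $\theta>1$ with $\theta(1-q'/q)<1$. From here on, the constants in $O(\cdot)$ depend only on $k$, $\theta$ and the data of the Lemma.

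To control the dependence on the labels we use formal sums $F=\sum_KF_K$. Here $K$ runs over finite subsets of $\mathbb Z$, and $F_K$ is a complex function of the labels in $K$. In a product, the term $F_KG_{K'}$ is assigned to $K\cup K'$. Put
$$\|F\|=\sum_K\theta^{|K|}\max|F_K|,\qquad \|F\|_a=\sum_{K\ni a}\theta^{|K|}\max|F_K|.$$
A {\em cluster field} $(F^a)$ has one such sum for each cluster, and a {\em block field} $(F^j)$ has one for each block. Both are required to be covariant under translation by a block. Their norms are
\begin{equation}
\begin{aligned}
|F|_{\rm cl}&=\sup_a\|F^a\|+\sup_{a'}\sum_a\|F^a\|_{a'},\\
|F|_{\rm bl}&=\sup_j\|F^j\|+\nu\sup_{a'}\sum_j\|F^j\|_{a'}.
\end{aligned}
\end{equation}
We have $\|FG\|\le\|F\|\|G\|$ and $\|FG\|_a\le\|F\|_a\|G\|+\|F\|\|G\|_a$. So each kind of field forms a Banach algebra, and fields may be substituted into convergent power series. For matrices we use the operator norm of $F_K$. Evaluation at any sequence of labels respects products and is bounded by the norm.

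Three rules follow directly from the definitions.

(i) The value of a cluster field $F$ at a fixed position in the block is a block field of norm at most $\nu|F|_{\rm cl}$.

(ii) The average of $F$ over the well is a block field of norm at most $|F|_{\rm cl}$. This remains true if each term is conjugated by a fixed rotation.

(iii) If $F$ is a block field, placing $F^j/\nu$ on at most $\nu$ clusters of block $j$, and zero on the others, gives a cluster field of norm at most $|F|_{\rm bl}/\nu$.

Let $R=\exp(\pi J/2n)$, so that $R^n=J$. Writing $s_1,\dots,s_n$ for the labels in the well of block $j$, define
\begin{equation}
N^j=\frac1{nq}\sum_{l=1}^n\big[R^{1-l}Q(x^{s_l})R^{l-1}\big]_{11}\in[q'/q,1].
\end{equation}
Each term depends on one label, so $|1-N|_{\rm bl}\le\theta(1-q'/q)(1+\nu/n)$. For large $\nu$ this is below a constant less than $1$. Hence $\ln N$ is a block field of norm $O(1)$. Given block fields $\alpha,\beta$ of norm at most $1$, put
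\begin{equation}
t^j=\big(N^jN^{j+1}\exp\alpha^j\big)^{1/2},\qquad b^j=N^j\beta^j. \label{tb}
\end{equation}
These will act as a renormalised hopping integral and site energy. Suppressing $j$, we choose
\begin{equation}
g=\begin{cases}
R&\text{in the well, except at its last cluster,}\\[2pt]
\left(\begin{smallmatrix}1&-b/n\\0&1\end{smallmatrix}\right)R&\text{at the last cluster of the well,}\\[2pt]
{\rm diag}\big((n/t)^{1/\nu},(t/n)^{1/\nu}\big)&\text{in the barrier.}
\end{cases}
\end{equation}
By rule (iii), $|g-1|_{\rm cl}=O(\sigma)$.

The field $\mu^a$ is built from a family $\mu=(\mu_S)$ of tensors. There is one for each set $S$ of clusters with $1\le|S|\le k$, and $\mu_S$ has one $D$-dimensional index for each member of $S$. The family is periodic under translation by a block, and its norm is $\|\mu\|=\sup_a\sum_{S\ni a}|\mu_S|$. Write $Y_s=Y(x^s)$. Since these vectors span $\mathbb R^D$, we can define $Z_s=(\sum_{s'}p_{s'}Y_{s'}Y_{s'}^T)^{-1}Y_s$. Then
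\begin{equation}
\sum_sp_sZ_s=0,\qquad\sum_sp_sZ_sY_s^T=1. \label{dual}
\end{equation}
We set
\begin{equation}
\mu^a=\sum_{S:\,\min S=a}\mu_S\cdot\bigotimes_{a'\in S\setminus\{a\}}Z_{\eta_{a'}}, \label{mua}
\end{equation}
where all indices except that of $a$ are contracted. This cluster field has norm $O(\|\mu\|)$. For small $\|\mu\|$ and large $\nu$, the chain (\ref{chain}) is thus well defined in terms of $\alpha$, $\beta$ and $\mu$. We shall choose these three so that (a) and (b) hold together.

Consider first the transfer matrix of a block, at the energy
\begin{equation}
E=E_0+\delta,\qquad\delta=\frac{y}{qn^2},\qquad y=z+z^{-1}.
\end{equation}
We work with Laurent series $\sum_lF_lz^l$ whose coefficients are block fields, with the norm $\sum_l2^{|l|}|F_l|_{\rm bl}$. These again form a Banach algebra, in which $y$ has norm $4$. Put $\tau=\|\mu\|+\sigma$.

In the well, we multiply the matrices (\ref{deriv}) and expand in $\delta$. Since the powers of $R$ have norm $1$, rule (i) bounds all terms beyond first order by $O((n\nu\delta)^2)=O(1/\nu n)$. The deformation of the clusters changes $Q$ by $O(\tau)$. Applying rule (ii) to the first-order term, we obtain
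\begin{equation}
T_{\rm well}=\begin{pmatrix}(Ny-b+O(\tau))/n&-1+O(1/n)\\1+O(1/n)&O(1/n)\end{pmatrix}.
\end{equation}

In the barrier, each cluster has the matrix $(n/t)^{1/\nu}\Pi\,(1+O(\nu\delta))$, where $\Pi={\rm diag}(1,(t/n)^{2/\nu})$. The powers $\Pi^l$ with $0\le l\le\nu$ have norm $O(1)$. Apart from the overall factor $n/t$, the first-order terms in the product add up to $O(\nu^2\delta)=O(1/\nu n)$. In the lower right entry they carry an additional factor $(t/n)^2$. The higher orders add up to $O(1/\nu^2n^2)$. Therefore
\begin{equation}
T_{\rm barrier}=\begin{pmatrix}n/t+O(1/\nu)&O(1/\nu)\\O(1/\nu)&t/n+O(1/\nu^2n)\end{pmatrix}.
\end{equation}
Conjugating $T_{\rm barrier}T_{\rm well}$ by the fixed matrix ${\rm diag}(1,n)$ gives, for block $j$,
\begin{equation}
{\cal T}^j=\begin{pmatrix}(N^jy-b^j)/t^j&-1/t^j\\t^j&0\end{pmatrix}+O(\tau). \label{block}
\end{equation}

We look for $w^j=z+v^j$ such that ${\cal T}^j$ maps $(1,N^jw^j)$ to a multiple of $(1,N^{j+1}w^{j+1})$. Let $0<r\le1/8$ be small, and suppose that $v,\alpha,\beta$ have norm less than $r$, while $\|\mu\|<r^2$. By (\ref{tb}) and (\ref{block}), the condition on $w$ reads
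$$w^{j+1}=\frac{\exp\alpha^j}{y-\beta^j-w^j}+O(\tau)=\frac{z\exp\alpha^j}{1-z(\beta^j+v^j)}+O(\tau).$$
Let $U$ be the shift $(UF)^j=F^{j+1}$, which is an isometry. Separating the linear terms, we can write the exact condition as
\begin{equation}
(U-z^2)v-z\alpha-z^2\beta=\Phi,\qquad\Phi=\Phi(v,\alpha,\beta,\mu)=O(r^2+\sigma). \label{ric}
\end{equation}

For a given right side $\Phi=\sum\Phi_lz^l$, this equation can be solved by division. For every integer $l$ we have $z^{2l}-U^l=(z^2-U)P_l$. Up to sign, $P_l$ is a sum of $|l|$ terms $z^{2i}U^{l-1-i}$, with distinct $i$ between $0$ and $l$. Its norm is thus at most $2\cdot4^{|l|}$. Substitution shows that
\begin{equation}
\begin{gathered}
\alpha=-\sum_lU^l\Phi_{2l+1},\qquad\beta=-\sum_lU^l\Phi_{2l+2},\\
v=-\sum_lP_l\,(z\Phi_{2l+1}+z^2\Phi_{2l+2})
\end{gathered} \label{div}
\end{equation}
is a solution. Its norm is at most an absolute constant times that of $\Phi$. Note that $\alpha$ and $\beta$ do not depend on $z$, so one choice of the chain serves all energies in the band.

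We turn to the correlation functions. Let $Y^a$ be the value of $Y$ on the cluster (\ref{chain}). Let $\kappa_S$ be the joint cumulant tensor of the $Y^a$ with $a\in S$; for a single cluster this is the mean. We need the following estimate for scalar cluster fields $F_1,\dots,F_d$ with $d\le k$:
\begin{equation}
\sup_a\sum_{\substack{a_1,\dots,a_d\\a\in\{a_1,\dots,a_d\}}}\big|{\rm cum}(F_1^{a_1},\dots,F_d^{a_d})\big|=O\Big(\prod_i|F_i|_{\rm cl}\Big). \label{cum}
\end{equation}
To see this, expand each field into its terms $F_K$. The labels are independent, so a cumulant of such terms vanishes unless the overlap graph of the sets $K_1,\dots,K_d$ is connected. In that case it is at most a constant times the product of their maxima. Choose a spanning tree rooted at an index with $a_i=a$, and sum from the leaves inwards. Summing over the $a_i$ and the $K_i$ that meet a given set $K$ costs $|K|$ times the second part of $|F_i|_{\rm cl}$. The root costs the first part of its norm. The resulting powers of $|K|$ are absorbed by the weights $\theta^{|K|}$, which proves (\ref{cum}).

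By analyticity we have, as cluster fields,
$$Y^a=Y_{\eta_a}+Y'_{\eta_a}\mu^a+O(\|\mu\|^2+\sigma).$$
The vectors $Y_{\eta_a}$ are independent and centred, so they contribute nothing to $\kappa_S$ by themselves. For the same reason, the part of $\kappa_S$ linear in the second term is
$$\sum_{a\in S}\Big\langle Y'_{\eta_a}\mu^a\otimes\bigotimes_{a'\in S\setminus\{a\}}Y_{\eta_{a'}}\Big\rangle.$$
Insert (\ref{mua}). A term $\mu_{S'}$ with $S'\ne S$ leaves an unpaired factor $Y$ or $Z$, and averages to zero. Only $S'=S$ and $a=\min S$ survive, and by (\ref{lem}) and (\ref{dual}) they give exactly $\mu_S$. Using (\ref{cum}) for the remaining terms, we find
\begin{equation}
\|\kappa-\mu\|=O(r^4+\sigma). \label{kap}
\end{equation}

The two requirements can now be met at once. Consider the map that sends $(v,\alpha,\beta,\mu)$ to the solution (\ref{div}) with right side $\Phi(v,\alpha,\beta,\mu)$, together with $\mu-\kappa$. It is holomorphic on the product of the open complex balls of radii $r,r,r,r^2$. Fix $r$ small, and then take $\nu$ large. By (\ref{ric}) and (\ref{kap}), the image lies in the product of the balls of half these radii.

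The Earle--Hamilton theorem \cite{EH} states that a holomorphic map of a bounded domain in a Banach space into a subset at positive distance from its complement has a unique fixed point, which is the limit of the iterates. Our iterates starting from $0$ have real coefficients, so the fixed point has real coefficients too. It defines a chain with site energies in $I$, for which (\ref{ric}) holds and $\kappa=0$.

Since all the $\kappa_S$ vanish, $\langle\bigotimes_{a\in S}Y^a\rangle=0$ whenever $1\le|S|\le k$. A monomial of degree at most $k$ in the site energies is a product over at most $k$ clusters. Each factor is its Anderson average plus a component of $Y^a$. This proves (a).

For (b), take $|z|=1$ with ${\rm Im}\,z>1/2$, so that $y$ ranges over $(-\sqrt3,\sqrt3)$. For every sequence of labels we have $|w^j-z|<1/8$. The points $N^jw^j$ therefore lie in one compact subset of the upper half-plane. Each product of consecutive matrices ${\cal T}^j$ is real and unimodular, and its M\"obius action carries one of these points to another. The matrices with this property form a bounded set. A block has a fixed number of sites, so (b) follows with
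$$\Delta=\{E:\ |E-E_0|<\sqrt3/(qn^2)\}.$$

Finally, we shift the chain by a number of sites chosen uniformly over the length of a block. This preserves (a) and (b), and makes the sequence stationary. It is ergodic because translation by a block acts on the independent labels as a Bernoulli shift. The Theorem is proved.

As an illustration, take the box distribution of width $W$ and any $k\ge2$. The site energies then have zero mean and obey $\langle\varepsilon_i\varepsilon_j\rangle=(W^2/12)\delta_{ij}$. The weak disorder formula \cite{IK} would assign them the inverse localisation length $W^2/[24(4-E^2)]$. For our chain the exact value is zero throughout $\Delta$, however small $W$ is. There is no contradiction, since that formula describes the limit in which a fixed random sequence is scaled down, whereas our sequence is constructed anew for each $W$. At a given disorder strength, however, neither the pair correlator nor any finite number of higher ones yields a positive lower bound on the inverse localisation length.

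The restrictions in the Theorem cannot simply be dropped. If (a) held at all orders, the site energies would be independent and all states would be localised \cite{CKM}.

The support of $\rho$ must be infinite. Suppose that it has $h$ points, with $h\ge2$, and that $k\ge2h$. Applying (a) to the square of the polynomial of degree $h$ that vanishes on these points shows that $\varepsilon_i$ takes only these values. An ergodic potential with finitely many values and some absolutely continuous spectrum is periodic \cite{Kot2}, and periodicity contradicts (a) at second order.

The band must also become narrow as $k$ grows. For any ergodic potential with values in $I$, property (a) fixes the first $k$ moments of the density of states. As $k\to\infty$, the density of states therefore converges weakly to that of the Anderson model. By the Thouless formula \cite{Th}, the Lyapunov exponent converges locally in $L^1$ to the Anderson one, which is positive everywhere. The set of energies where it vanishes thus has measure tending to zero.

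In one respect the example of \cite{SKM} remains stronger: all its states are extended, while we control only the band $\Delta$. We have not determined the spectral type outside $\Delta$. Nor have we shown that equality of moments can be strengthened to full independence of any $k$ sites. What the construction adds is that a band of extended states needs neither a gauge equivalence to an ordered chain, nor dimers, nor a gap in the power spectrum. The correlations responsible for it can be placed beyond any prescribed order.

\newpage
\end{document}
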